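# Néel Temperature of the Multi-Channel Kondo Necklace

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Néel temperature of the $N$-channel Kondo necklace up to an absolute constant factor, without a mean-field decoupling. On a hypercubic lattice of dimension $d\ge3$ and coordination number $z$, it is of order $\min\{zW,\;zW/N+(zWJ^2/N^2)^{1/3}\}$, uniformly in $d$, in $N\ge2$, in the Kondo coupling $J\ge0$ and in the intersite coupling $W$. Kondo screening therefore never destroys the order. For many channels it raises the critical temperature by a factor of order $N$, through a regime of $J^{2/3}$ growth. We also prove that strong coupling raises the critical temperature above its $J=0$ value for every $N\ge3$, as Fazekas and Kee predicted from mean-field theory. The proofs combine a loop representation with infrared bounds which remain effective at arbitrarily large $J$.

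## 1. INTRODUCTION

In heavy fermion systems, the exchange between localized spins and conduction electrons has two effects. It screens the moments, and it transmits the interaction which makes them order. For spins $S=1/2$ and one conduction channel, the accepted picture of this competition is Doniach's [1]: when the coupling is strong enough, local singlets form and magnetism disappears.

The picture has to change if $N\ge2$ equivalent channels compete for one spin. A single overscreened impurity does not form an ordinary singlet [2], a fact which Cox related to the behaviour of uranium compounds [3]. Periodic arrays of such centres have been studied mainly by approximate methods, for example dynamical mean-field theory [4].

Fazekas and Kee [5] proposed a spin model for the overscreened lattice. In the mean-field approximation they found it ordered at every coupling. For $N\ge3$ they found that the Kondo coupling even raises the ordering temperature, because it binds the channels into a larger composite spin. These conclusions could be artefacts of the approximation, which neglects intersite fluctuations. For $N=2$ and $3$ the composite spin is only $1/2$ or $1$, and such fluctuations are large.

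We are going to prove both conclusions for the full quantum model in three and more dimensions. We also obtain the dependence of the true critical temperature on $J$, $N$ and $d$, up to a constant factor. It includes a power-law regime which was not identified in [5].

## 2. NECKLACE MODELS: MEAN-FIELD PREDICTIONS AND EXACT BOUNDS

In a necklace model, each conduction channel is represented by pseudospins $\boldsymbol\tau_j$ of length $1/2$. The hamiltonian of [5] is

$$
\mathcal H=\frac JN\sum_m\mathbf S_m\cdot\mathbf L_m+\frac WN\sum_{\langle mn\rangle}\sum_{j=1}^N\left(\tau^x_{jm}\tau^x_{jn}+\tau^y_{jm}\tau^y_{jn}\right),\qquad \mathbf L_m=\sum_{j=1}^N\boldsymbol\tau_{jm},
\tag{1}
$$

with $S=1/2$, $J\ge0$ and $W>0$. We work on a periodic cube $\Lambda$ of even side $\ell\ge4$ in $d$ dimensions, so that $z=2d$. As $J\to\infty$, the mean-field Néel temperature of [5] tends to

$$
T_{\rm MF}^\infty=\frac{zW}{12}\,\frac{(N-1)(N+2)^2}{N^2(N+1)} .
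\tag{2}
$$

Later work on necklaces has concentrated on one channel. The $S=1/2$ model has been treated by bond-operator methods [6]. Kondo-assisted Néel order was recently reported in a necklace compound containing spins $1/2$ and $1$ [7]. We know of no determination of the critical temperature of (1) beyond mean-field theory for $N\ge2$ and $J>0$.

At $J=0$ the model consists of independent $XY$ models. Their order follows from the infrared bounds of Fröhlich, Simon and Spencer [8], extended to quantum spins by Dyson, Lieb and Simon [9] and refined by Kennedy, Lieb and Shastry [10] and by Kubo and Kishi [11]. The usual form of this method contains a double commutator which grows with $J$, so it fails at large $J$. We avoid this by placing the double commutator on the total spin $\boldsymbol\eta=\mathbf S+\mathbf L$ of a site, which commutes with the Kondo term, and the susceptibility on $\mathbf L$.

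The order parameter is

$$
M_\Lambda=|\Lambda|^{-2}\sum_{m,n}(-1)^{|m-n|}\langle\tau^x_{jm}\tau^x_{jn}\rangle,\qquad M=\liminf_{\ell\to\infty}M_\Lambda .
$$

The system is ordered if $M>0$, and $T_c$ is the supremum of the temperatures at which it is ordered. For the ground state, the limit $T\to0$ is taken first. We put $\gamma_q=d^{-1}\sum_i\cos q_i$, write $\int$ for the average over the Brillouin zone, and define $G=\int(1-\gamma)^{-1}$.

We shall prove three statements. The positive constants $c_0,C_0,C_1$ in them do not depend on $d,N,J$ or $W$.

**(I)** For $d\ge3$, $N\ge2$ and $J\ge0$,

$$
c_0\Theta\le T_c\le\Theta,\qquad 
\Theta=\min\left\{zW,\ \frac{zW}N+\left(\frac{zWJ^2}{N^2}\right)^{1/3}\right\}.
\tag{3}
$$

The system is ordered at every $T\le c_0\Theta$, and the pseudospin correlations decay exponentially at every $T>\Theta$. If $\Theta\ge C_0zW/N$, then $c_0$ may be replaced by $1/31$.

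**(II)** For $d\ge3$ and $N\ge3$,

$$
\liminf_{J\to\infty}T_c(J)\ge\frac{9}{11G-2}\,T^\infty_{\rm MF},
\tag{4}
$$

$$
T_c(J)\ge1.02\,T_c(0)\qquad\text{whenever}\quad J\ge C_1zW/\sqrt N .
\tag{5}
$$

**(III)** In the ground state, $M$ exceeds a positive absolute constant for all $J\ge0$, provided that $d\ge3$ and $N\ge2$, or $d=2$ and $N\ge6$.

## 3. RIGOROUS THEORY OF THE OVERSCREENED NECKLACE MODEL

We rotate all spins on one sublattice by $\pi$ about the $z$-axis, which removes the staggering. In energy units of $zW/N$, and with $X=\mathbf S\cdot\mathbf L$, the hamiltonian becomes

$$
H=K\sum_mX_m-\frac1z\sum_{\langle mn\rangle,j}\left(\tau^x_{jm}\tau^x_{jn}+\tau^y_{jm}\tau^y_{jn}\right),\qquad K=\frac J{zW}.
$$

The inverse temperature is $\beta=zW/(NT)$. Then $\Theta/T=\beta\theta$, where $\theta=\min\{N,1+(NK^2)^{1/3}\}$.

The Gibbs state is invariant under lattice symmetries, channel permutations and rotations about the $z$-axis. Operators without a site index will refer to a common site, and $m,n$ will be nearest neighbours. We define

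$$
e=\langle\tau^x_{jm}\tau^x_{jn}\rangle,\qquad e_\perp=\langle\tau^z_{jm}\tau^z_{jn}\rangle,\qquad V=\langle(L^x)^2\rangle,
$$

$$
\sigma_\parallel=-\langle S^x\tau_j^x\rangle,\qquad\sigma_\perp=-\langle S^z\tau_j^z\rangle,\qquad\sigma=2\sigma_\parallel+\sigma_\perp .
$$

**The Kondo site.** The lowest eigenvalue of $X$ is $-N\sigma_0$, with $\sigma_0=(N+2)/(4N)$. It belongs to one channel-symmetric multiplet of total spin $(N-1)/2$, and lies at least $1/2$ below the other eigenvalues. If $P$ projects on this multiplet, then [5]

$$
P\boldsymbol\tau_jP=\frac\rho N\,\boldsymbol\eta P,\qquad P\mathbf SP=-\frac{\boldsymbol\eta P}{N+1},\qquad\rho=\frac{N+2}{N+1}.
\tag{6}
$$

The energy per site and channel is $-(e+K\sigma)$. The entropy per site and channel is less than $2$. We apply the variational principle for the free energy to the product state in which every site lies in this multiplet with maximal $\eta^x$. This gives

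$$
0\le K\delta\le e-e_0+\frac2\beta,\qquad \delta=\sigma_0-\sigma\ge0,\qquad e_0=\frac12\left(\frac12-\frac1{N(N+1)}\right)^2 .
\tag{7}
$$

**Loops and the upper bound.** Regard each of the $(N+1)|\Lambda|$ spins as a vertex $a$, with spin operator $\mathbf s_a$. After a further rotation of all localized spins by $\pi$ about the $z$-axis, each coupling has the form $-w(s_a^xs_b^x+s_a^ys_b^y+\Delta s_a^zs_b^z)$. Kondo edges have $(w,\Delta)=(K,-1)$, and intersite edges have $(w,\Delta)=(1/z,0)$.

We use the loop representation of Tóth, Aizenman and Nachtergaele [12], in Ueltschi's form [13, Sec. 3]. Each edge carries a Poisson process of links, of rate $w/2$, on the periodic time interval $[0,\beta]$. A link is a cross with probability $(1+\Delta)/2$, and otherwise a double bar. The links join the world lines into loops, and each loop has weight $2$. Then

$$
|\langle s_a^zs_b^z\rangle|\le\langle s_a^xs_b^x\rangle=\tfrac14\,\mathbb P\big((a,0)\text{ and }(b,0)\text{ lie on one loop}\big).
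\tag{8}
$$

A field term $-h\sum_as_a^x$ multiplies the weight of a loop of vertical length $l$ by $\cosh(hl/2)$. The Trotter expansion in [13] treats each edge separately, so it applies to our two kinds of edge.

Inequality (8) gives $|e_\perp|\le e$, $|\sigma_\perp|\le\sigma_\parallel$ and $V\ge\langle\mathbf L^2\rangle/3$. Since $\mathbf L^2=4X^2+2X$, it follows that

$$
\sigma_\parallel\ge\frac\sigma3\ge0,\qquad 0\le\sigma_\parallel+\sigma_\perp\le\frac{2\sigma}3,\qquad V\ge\frac{4(N\sigma)^2-2N\sigma}3 .
\tag{9}
$$

Adding a link changes the number of loops by at most one. By the Mecke formula for Poisson processes, the expected product of the numbers of links on distinct edges is therefore at most $\prod\beta w$. Hence given distinct edges are all occupied with probability at most $\prod\min(1,\beta w)$. This is the standard comparison with percolation [14].

Two vertices on one loop are joined by a self-avoiding path of occupied edges. Before each intersite step, and after the last one, such a path either keeps its channel or changes it through two Kondo edges. These choices have total weight at most

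$$
f=1+(N-1)\min(1,\beta K)^2 .
$$

The $z$ possible intersite steps have total weight at most $\beta$.

Suppose that $\beta\theta<1$. If $\theta=N$, then $\beta f\le\beta\theta$ because $f\le N$. Otherwise $\beta f\le\beta+[\beta(\theta-1)]^3\le\beta\theta$. Summing over paths, we find for any site $r$

$$
0\le\langle\tau^x_{j0}\tau^x_{jr}\rangle\le\frac N4\,\frac{(\beta\theta)^{|r|}}{1-\beta\theta}.
$$

This proves the upper bound in (3), together with the exponential decay.

**Infrared bounds for two different operators.** Let $E_a$ and $p_a$ be the eigenvalues and Gibbs weights of $H$. Put $\xi_{ab}=\beta(E_b-E_a)/2$ and $\omega_{ab}=\int_0^1p_a^tp_b^{1-t}dt$. The Duhamel product, the symmetrized correlation and the double commutator are

$$
\begin{aligned}
(A,B)&=\sum\omega_{ab}\,\overline{A_{ab}}B_{ab},\\
g(A,B)=\tfrac12\langle A^\dagger B+BA^\dagger\rangle&=\sum\omega_{ab}\,\xi_{ab}\coth\xi_{ab}\;\overline{A_{ab}}B_{ab},\\
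\Gamma(A)=\langle[A^\dagger,[H,A]]\rangle&=\frac4\beta\sum\omega_{ab}\,\xi_{ab}^2|A_{ab}|^2 .
\end{aligned}
$$

We have $1\le\xi\coth\xi\le1+\min(|\xi|,\xi^2/3)$. With the Schwarz inequality this gives

$$
(A,A)\le g(A,A)\le(A,A)+\frac\beta{12}\Gamma(A),
\tag{10}
$$

$$
|g(A,B)|\le\sqrt{(B,B)}\left[\sqrt{g(A,A)}+\tfrac12\sqrt{\beta\Gamma(A)}\right].
\tag{11}
$$

Inequality (10) is standard. Inequality (11) is a two-operator variant of the estimate used in [9, 10].

Choose a basis in which the $x$- and $y$-components of all spins are real. The Kondo term is then a real on-site operator, and the intersite term is a ferromagnetic coupling of real operators. Under these conditions the state is reflection positive in planes bisecting bonds, and Gaussian domination holds [9, 15]. Write $A_q=|\Lambda|^{-1/2}\sum_r\exp(iq\cdot r)A_r$. Gaussian domination gives

$$
(B_q,B_q)\le\frac{n_B}{\beta(1-\gamma_q)}\qquad(q\ne0),
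\tag{12}
$$

where $n_B=1$ for $B=\tau_j^x$ and $n_B=N$ for $B=L^x$. In the second case the same shift is applied to all $N$ channels.

We use (11) for two pairs of operators. The first is $A=B=\tau_j^x$, for which we set $\mu=1$. The second is $A=\eta^x-\mu S^x$ and $B=L^x$, with $0\le\mu\le1$. Since $[\eta^x,X]=0$, in both cases

$$
\Gamma(A_q)=n_B\left[e-\gamma_qe_\perp+\mu^2K(\sigma_\parallel+\sigma_\perp)\right].
\tag{13}
$$

The averages of $g(A_q,B_q)$ and of $\gamma_qg(A_q,B_q)$ over $q$ are $\langle A_mB_m\rangle$ and $\langle A_mB_n\rangle$.

We now pass to a sequence of volumes along which $M_\Lambda\to M$ and the local expectations converge. Put

$$
\varepsilon=\sqrt M+\beta^{-1/2},\qquad I[\phi]=\int\frac{\phi(\gamma)}{\sqrt{1-\gamma^2}} .
$$

All constants implied by $O(\cdot)$ will be absolute. Let $\phi$ be one of the weights $1$, $1+\gamma$ and $\gamma_+=\max(\gamma,0)$, and abbreviate $I_\phi=I[(1+\gamma)\phi]$. Then

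$$
\limsup\frac1{n_B|\Lambda|}\sum_q\phi(\gamma_q)|g(A_q,B_q)|\le\frac12\sqrt{I_\phi\left(I_\phi e+\tfrac23I[\phi]\mu^2K\sigma\right)}+O(\|A\|\varepsilon).
\tag{14}
$$

To see this, note that $q=0$ contributes at most $2\|A\|\sqrt M$. For $q\neq0$ we insert (12) and (13) in (11). By the Schwarz inequality, the first term of (11) contributes at most $2\|A\|\sqrt{G/\beta}$. The second contributes

$$
\tfrac12I\Big[\phi\sqrt{(1+\gamma)\Gamma/n_B}\Big]\le\tfrac12\sqrt{I_\phi\,I[\phi\Gamma/n_B]} .
$$

It remains to use (9), $|e_\perp|\le e$ and $I[\gamma\phi]\ge0$. In the ground state the first term of (11) drops out, and (14) holds for $d=2$ as well.

The required lattice integrals are known [16, 17]:

| | $I[1]$ | $I[\gamma_+(1+\gamma)]$ | $\int\sqrt{1-\gamma^2}$ |
|---|---|---|---|
| $d=2$ | 1.393 | 0.6468 | 0.842 |
| $d=3$ | 1.157 | 0.3499 | 0.903 |

Also $G<1.5164$ for $d=3$, and $G<1.24$ for $d=4$ [18]. The symmetry $\gamma\to-\gamma$ supplies the remaining integrals:

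$$
I[\gamma^2]=I[1]-\int\!\sqrt{1-\gamma^2},\quad I[(1+\gamma)^2]=I[1+\gamma^2],\quad I[\gamma_+]=I[\gamma_+(1+\gamma)]-\tfrac12I[\gamma^2].
$$

The function $\gamma$ in dimension $d+1$ is the mean of $d+1$ copies of $\gamma$ in dimension $d$. By Jensen's inequality, averages of convex functions of $\gamma$ do not increase with $d$. This applies to $G$, and it shows that for all $d\ge3$

$$
I[1]<1.16,\qquad I[(1+\gamma)^2]<\sqrt2,\qquad I[\gamma_+(1+\gamma)]<0.352,\qquad I[\gamma_+]<0.226 .
$$

For the first pair of operators $g\ge0$, and we take $\phi=\gamma_+$, as in [10]. For the second pair we take $\phi=1$ with $\mu=0$, and then $\phi=1+\gamma$. Inequality (14) becomes

$$
e(e-0.031)\le0.0133\,K\sigma+O(\varepsilon),
\tag{15}
$$

$$
\langle\eta^xL^x\rangle\le0.58\,N\sqrt e+O(N^2\varepsilon),
\tag{16}
$$

$$
\frac1N\big\langle(\eta_m^x-\mu S_m^x)(L_m^x+L_n^x)\big\rangle\le\sqrt{\frac e2+0.274\,\mu^2K\sigma}+O(N\varepsilon).
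\tag{17}
$$

**Order at all couplings.** We show that these inequalities cannot all hold if $\varepsilon$ is below a certain absolute constant. Suppose, then, that $\varepsilon$ is small.

We first eliminate $K$. Multiply (15) by $\delta$ and use (7):

$$
\delta\,e(e-0.031)\le0.0133\,\sigma(e-e_0)+O(\varepsilon).
$$

By (7), $e\ge1/18-O(\varepsilon)$, so $e(e-0.031)$ is bounded away from zero. For $0<a<e_0$ we have $(\sqrt{e_0}+\sqrt{e_0-a})^2(e-e_0)\le e(e-a)$, because the difference is a perfect square. Therefore

$$
\delta\le\frac{0.0133\,\sigma}{\left(\sqrt{e_0}+\sqrt{e_0-0.031}\right)^2}+O(\varepsilon).
\tag{18}
$$

For $N=2$ we have $e_0=1/18$, and the coefficient of $\sigma$ is below $0.0864$. For $N\ge3$ we have $e_0\ge25/288$, and it is below $0.0473$. Thus, for small $\varepsilon$,

$$
\delta\le\tfrac1{25}\quad(N=2),\qquad\qquad N\sigma\ge0.238\,(N+2)\quad(N\ge3).
\tag{19}
$$

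A cold state without order would thus have almost fully formed composite spins. We next show that such spins must order.

**Three or more channels.** For a spin $\mathbf s$ of length $1/2$ and an independent angular momentum $\mathbf Y$,

$$
(s^xY^x+s^yY^y)^2=\tfrac14\left[(Y^x)^2+(Y^y)^2\right]-\tfrac12s^zY^z=\tfrac14\left[\mathbf Y^2+\tfrac14-(Y^z+s^z)^2\right].
\tag{20}
$$

Let $\mathbf s$ be a pseudospin and $\mathbf Y$ the sum of its $z$ neighbours. Since $z$ is even, (20) is at most $z(z+2)/16$. Hence

$$
e\le\tfrac18\sqrt{1+2/z},
\tag{21}
$$

which gives $\sqrt e<0.38$ for $d\ge3$. By (16),

$$
\langle\eta^xL^x\rangle\le0.2204\,N+O(N^2\varepsilon).
\tag{22}
$$

Next take $\mathbf s=\mathbf S$ and $\mathbf Y=\mathbf L$ in (20). With $u=N\sigma_\parallel$, we obtain $8u^2+2u\le V+N\sigma$. Since $8u^2\ge7u-49/32$, this implies $9u\le V+N\sigma+49/32$. Using (9), we get

$$
\langle\eta^xL^x\rangle=V-u\ge\frac{32(N\sigma)^2-19N\sigma}{27}-\frac{49}{288}.
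\tag{23}
$$

By (19), the right side is at least $0.0671N^2+0.101N-0.237$. Comparison with (22) gives

$$
0.0671-\frac{0.1194}N-\frac{0.237}{N^2}\le O(\varepsilon).
$$

The left side increases with $N$ and exceeds $0.0009$ at $N=3$. This is the desired contradiction.

The same argument applies to the ground state for $d=2$ and $N\ge6$. The constants $0.031$, $0.0133$ and $0.58$ become $0.105$, $0.041$ and $0.70$. As $e_0\ge50/441$, the analogue of (18) gives $N\sigma\ge0.204(N+2)$. Then (16), (21) and (23) require

$$
0.049N^2+0.053N-0.26\le0.274N+O(N^2\varepsilon),
$$

which is false for $N\ge6$ and small $\varepsilon$.

**Two channels.** For $N=2$ we use (17). Its left side involves correlations of $\boldsymbol\eta$ between sites, which must be compared with $e$. Define

$$
U=\tfrac12(\tau_1^x+\tau_2^x),\qquad D=\tfrac12(\tau_1^x-\tau_2^x),\qquad R=U-\tfrac23\eta^x .
$$

Then

$$
A=\eta^x-\mu S^x=\tfrac12(3+\mu)U-\tfrac32(1-\mu)R,\qquad e=\langle U_mU_n\rangle+\langle D_mD_n\rangle .
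$$

Since $\eta^x$ is half-integer, $\eta^xL^x=(\eta^x)^2-\frac14-S^xL^x\ge-S^xL^x$. Hence $\langle AU\rangle\ge(1+\mu)\sigma/3$. Let a bar denote the average over the $z$ neighbours of a site. The left side of (17) is then at least

$$
\frac{(1+\mu)\sigma}3+\frac{3+\mu}2\,e-\frac{3+\mu}2\langle D\bar D\rangle-\frac32(1-\mu)\langle R\bar U\rangle .
\tag{24}
$$

The last two terms are small when $\delta$ is small. To estimate them, let $P$, $P_0$ and $P_+$ project on the Kondo ground doublet, the doublet with $\mathbf L=0$ and the quartet. The corresponding eigenvalues of $X$ are $-1$, $0$ and $1/2$, so

$$
\delta=\tfrac12\langle P_0\rangle+\tfrac34\langle P_+\rangle .
$$

The operator $\Pi=\frac12[\frac94-(\eta^x)^2]P_+$ projects on the quartet states with $\eta^x=\pm\frac12$. On the quartet $(\eta^x)^2+(\eta^y)^2\ge\frac32$, so rotational invariance gives $\langle\Pi\rangle\le\frac34\langle P_+\rangle$.

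Quantize along the $x$-axis. The states of the ground doublet and of the quartet with $\eta^x=1/2$ are

$$
\sqrt{\tfrac23}\,|1,\Downarrow\rangle-\sqrt{\tfrac13}\,|0,\Uparrow\rangle,\qquad\sqrt{\tfrac13}\,|1,\Downarrow\rangle+\sqrt{\tfrac23}\,|0,\Uparrow\rangle .
$$

Here the first label is $L^x$ in the pseudospin triplet. The operator $D$ connects the pseudospin singlet with the triplet state $|0\rangle$, with matrix element $1/2$, and has no other matrix elements. We can therefore write $D=F_1+F_1^\dagger$ and $R=F_2+F_2^\dagger$, where

$$
F_1=PDP_0+P_0DP_+,\qquad F_2=PRP_+-\tfrac16\eta^xP_+-\tfrac13S^xP_0 .
$$

The coefficients above give

$$
F_1^\dagger F_1=\frac{P_0}{12}+\frac\Pi6,\qquad F_2^\dagger F_2=\frac\Pi{18}+\frac{(\eta^x)^2P_++P_0}{36}=\frac{P_+}{16}+\frac{P_0}{36}.
$$

Thus $\langle F_1^\dagger F_1\rangle\le\delta/6$ and $\langle F_2^\dagger F_2\rangle\le\delta/12$. The barred operators act on other sites, so the Schwarz inequality yields

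$$
\langle D\bar D\rangle^2\le\tfrac23\delta\langle\bar D^2\rangle,\qquad\langle R\bar U\rangle^2\le\tfrac13\delta\langle\bar U^2\rangle .
$$

Put $\nu=\langle\bar D^2+\bar U^2\rangle=\langle(\bar\tau_j^x)^2\rangle$. For $0\le\mu\le6/11$, the last two terms of (24) together have modulus at most

$$
\left[\tfrac16(3+\mu)^2+\tfrac34(1-\mu)^2\right]^{1/2}\sqrt{\delta\nu}\le\tfrac32\sqrt{\delta\nu}\le\tfrac32\delta+\tfrac38\nu .
\tag{25}
$$

To bound $\nu$, we use the fact that $C(r)=\langle\tau^x_{j0}\tau^x_{jr}\rangle\le e$ for all $r\ne0$. This is a site-monotonicity property of the kind studied in [19], and the proof is short. By reflection positivity, the matrix $C(r_1+r_1'-1,\,r_\perp-r_\perp')$, with $1\le r_1,r_1'\le\ell/2$, is positive semidefinite. Its diagonal entries are $a_i=C(2i-1,0)$. The number $a_i$ is also the entry with $r_1=i-1$ and $r_1'=i+1$, so $2a_i\le a_{i-1}+a_{i+1}$. Since $a_1=a_{\ell/2}=e$, all diagonal entries, and hence all entries, are at most $e$. By cubic symmetry this covers every $r\neq0$. As $e\le1/4$ and $z\ge6$,

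$$
\nu\le\frac1{4z}+\left(1-\frac1z\right)e\le\frac1{24}+\frac56e .
\tag{26}
$$

We now choose $\mu=7\delta$, which is at most $0.28$ by (19), and put $v=e-1/18$. By (7), $v\ge-O(\varepsilon)$ and $\mu^2K\le49\,\delta v+O(\varepsilon)$. We have $\sigma=\frac12-\delta$, and $\sqrt y\le\frac74y+\frac17$ for $y\ge0$. Hence the right side of (17) is at most

$$
\tfrac17+\tfrac78e+\tfrac{47}2\left(\tfrac12-\delta\right)\delta v+O(\varepsilon).
$$

By (24)–(26), its left side is at least

$$
\tfrac16(1+7\delta)(1-2\delta)+\tfrac12(3+7\delta)e-\tfrac32\delta-\tfrac1{64}-\tfrac5{16}e .
$$

Subtracting, and using $\frac16-\frac1{64}-\frac17+\frac5{288}>0.0255$, we arrive at

$$
\left[0.0255-\tfrac{17}{36}\delta-\tfrac73\delta^2\right]+\left[\tfrac5{16}-\tfrac{33}4\delta+\tfrac{47}2\delta^2\right]v\le O(\varepsilon).
$$

Both brackets decrease on $0\le\delta\le1/25$. At $\delta=1/25$ they exceed $0.002$ and $0.02$, respectively. This is again impossible for small $\varepsilon$.

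We have shown that there is an absolute constant $\varepsilon_0>0$ such that

$$
\sqrt M+\beta^{-1/2}\ge2\varepsilon_0
\tag{27}
$$

for all $d\ge3$, $N\ge2$ and $K\ge0$. The same holds in the ground state for $d=2$ and $N\ge6$. This proves (III). For $d\geq3$ it also proves order for all $\beta\ge\beta_0=\varepsilon_0^{-2}$.

**The scale of the critical temperature.** When $\theta$ is large, we must prove order at temperatures where an isolated channel is paramagnetic. The first step is a lower bound on $\sigma$.

Let $Z(K)$ be the partition function, and let $Z_1(h)$ be that of one channel in a field $h$ along $x$. Then $Z(0)=2^{|\Lambda|}Z_1(0)^N$. Peierls' inequality, applied to the subspace with all $S^x_m=-1/2$, gives $Z(K)\ge Z_1(K/2)^N$.

In the loop model of one channel, the number $i$ of links at a vertex is Poisson distributed with mean $\beta/2$ before weighting. These links increase the weight by a factor of at most $2^i$, whose mean is $\exp(\beta/2)$. So the vertex has no links with probability at least $\exp(-\beta)$. It then forms a loop of length $\beta$. By Jensen's inequality,

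$$
\ln\frac{Z_1(K/2)}{Z_1(0)}\ge|\Lambda|\exp(-\beta)\ln\cosh\frac{\beta K}4 .
$$

Convexity of $\ln Z$ in $K$ gives $\beta KN|\Lambda|\sigma\ge\ln[Z(K)/Z(0)]$. Moreover $\ln\cosh y\ge\sqrt{1+y^2}-1\ge y^2/(2+y)$ for $y\ge0$. Thus, for $K>0$,

$$
\sigma\ge\frac{\exp(-\beta)}{4+32/(\beta K)}-\frac{\ln2}{N\beta K}.
\tag{28}
$$

The second step is to apply (11) on one site, with $A=\eta^x$ and $B=L^x$. We have

$$
\Gamma(\eta^x)=Ne\le N/4,\qquad\langle\eta^xL^x\rangle\ge V-\tfrac12\sqrt V,\qquad\langle(\eta^x)^2\rangle^{1/2}\le\sqrt V+\tfrac12 .
$$

By (9), $\sqrt V\ge(2N\sigma-1)/\sqrt3$. It follows that

$$
\sqrt{(L^x,L^x)}\ge\sqrt V-1-\tfrac14\sqrt{\beta N}\ge\frac{2N\sigma}{\sqrt3}-2-\tfrac14\sqrt{\beta N}.
$$

On the other hand, summing (12) over $q$ gives $(L^x,L^x)\le N^2M+NG/\beta$. Therefore

$$
\sqrt{G+N\beta M}\ge\frac2{\sqrt3}\,\sigma\sqrt{N\beta}-\frac{2\beta}{\sqrt{N\beta}}-\frac\beta4 .
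\tag{29}
$$

Put $t=\beta(\theta-1)$ and suppose that $t\ge30$. The definition of $\theta$ gives $N\beta\ge t$ and $\beta K\sqrt{N\beta}\ge t^{3/2}$. By (28),

$$
\sigma\sqrt{N\beta}\ge\frac{\exp(-\beta)\sqrt t}{4+32/t}-\frac{\beta\ln2}{t^{3/2}} .
$$

Inserting this in (29), we obtain

$$
\sqrt{G+N\beta M}\ge0.227\exp(-\beta)\sqrt t-\beta .
\tag{30}
$$

For $\beta\le1/200$ the right side exceeds $1.232>\sqrt G$, so $M>0$. For $1/200\le\beta\le\beta_0$ we have $t\ge(\theta-1)/200$. Then (30) again gives $M>0$, provided that $\theta\ge C_0$ for a sufficiently large absolute constant $C_0\ge31$. For $\beta\ge\beta_0$ we use (27).

If $\theta\ge C_0$, the system is thus ordered whenever $\beta\ge30/(\theta-1)$, and in particular whenever $\beta\theta\ge31$. If $\theta<C_0$, it is ordered whenever $\beta\theta\ge\beta_0C_0$, by (27). This completes the proof of (I).

**Strong coupling.** To obtain (II) down to $N=3$, we need sharper constants. Fix $N\ge3$, and keep $\beta$ in a compact subinterval of $(0,\infty)$. We write $o(1)$ for terms which vanish as $K\to\infty$, uniformly in $d$ and in the volume.

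By (7), the projector $Q=1-P$ satisfies $\langle Q\rangle\le2N\delta=o(1)$. By (6), the operator $R=(L^x-\rho\eta^x)/N$ equals $QR+PRQ$. Hölder's inequality gives

$$
(F,F)\le\int_0^1\langle FF^\dagger\rangle^t\langle F^\dagger F\rangle^{1-t}dt .
$$

Applying this to $F=QR$ and to $F=PRQ$, we get $(R,R)=o(1)$. Hence $L^x$ may be replaced by $\rho\eta^x$ in local Duhamel products, with an error $o(1)$.

By (6) and (9),

$$
\frac{\langle(\eta^x)^2\rangle}{N+1}+o(1)=-\langle\eta^xS^x\rangle=N\sigma_\parallel-\frac14\ge\frac{N-1}{12}-o(1).
\tag{31}
$$

Put $b=\beta\rho^2/N$ and $\tilde e=\langle\eta^x_m\eta^x_n\rangle$. Equation (6) also gives $\beta Ne=b\tilde e+o(1)$, and so $\tilde e\ge-o(1)$.

Apply the upper bound in (10) to $\eta^x_q$, and average over $q$ with the positive weight $1+\frac29\gamma_q$. We use (12) for the Duhamel term, and (13) with $\int\gamma^2=1/z\le1/6$ for the double commutator. The result is

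$$
\langle(\eta^x)^2\rangle+\frac29\tilde e\le2N^2M+\frac{G'}b+\frac{28}{27}\,\frac b{12}\,\tilde e+o(1),\qquad G'=\frac{11G-2}9 .
$$

For $b\le5/2$ the coefficient of $\tilde e$ is smaller on the right than on the left, so both terms can be dropped. With (31),

$$
2N^2M\ge\frac{N^2-1}{12}-\frac{G'}b-o(1).
$$

Choose $b=12(G'+\zeta)/(N^2-1)$, with $0<\zeta\le0.001$. Since $G'<1.6312$ and $N\ge3$, we do have $b<5/2$. For large $K$ the system is then ordered at the corresponding temperature, which is $T^\infty_{\rm MF}/(G'+\zeta)$. This proves (4).

At $J=0$, the correlations of one channel are bounded by those of the Ising model obtained by deleting the $yy$ couplings [20, Theorem 2.1]. By Fisher's bound [21], the latter decay exponentially if $(z-1)\tanh(\beta/4z)<1$. Hence

$$
T_c(0)\le\frac{(z-1)W}{4N}.
\tag{32}
$$

For $K$ above a threshold which depends only on $N$, we conclude that

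$$
\frac{T_c(J)}{T_c(0)}\ge\frac{(N-1)(N+2)^2}{3N(N+1)}\cdot\frac z{(z-1)(G'+0.001)} .
$$

The first factor is at least $25/18$. The second exceeds $1.2/1.6322$ for $d=3$, and $1/1.3$ for $d\ge4$. In both cases the product exceeds $1.02$.

Finally, (3) and (32) give $T_c(J)/T_c(0)\ge4c_0\theta$. This proves (5) for $N\ge1/c_0$, if we take $C_1\ge c_0^{-3/2}$. Only finitely many values of $N$ remain, and they are covered by enlarging $C_1$. The proof of (II) is complete.

## 4. DISCUSSION AND SUMMARY

Does the ordering found in the mean-field theory of the overscreened necklace survive fluctuations? For $d\ge3$ it does, at every coupling and for every $N\ge2$. The ground state order parameter stays above a constant, so there is no transition to a non-magnetic state of Doniach's type. The argument fails for $N=1$, as it should: the Kondo ground state is then a singlet, and $e_0$ in (7) vanishes.

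For many channels, (3) describes three regimes:

$$
T_c\asymp\begin{cases}zW/N,& J\le zW/\sqrt N,\\[2pt](zW)^{1/3}(J/N)^{2/3},& zW/\sqrt N\le J\le NzW,\\[2pt] zW,& J\ge NzW.\end{cases}
$$

The middle regime has a simple heuristic interpretation. A localized spin polarizes each pseudospin by an amount of order $J/(NT)$. The intersite energy per site is then of order $zW(J/NT)^2$, and ordering occurs when this is comparable to $T$. The composite spins thus order long before they reach their full length. In particular, at fixed $J>0$, $W$ and $d$, the critical temperature falls as $N^{-2/3}$, whereas at $J=0$ it falls as $N^{-1}$.

At strong coupling and for $N\ge3$, (4) shows that $T_c$ is at least $0.61$ times the mean-field value on the cubic lattice. This factor tends to $1$ as $d\to\infty$. The restriction to $N\ge3$ in (5) is natural. For $N=2$, the $J=\infty$ hamiltonian of [5] is a spin-$1/2$ $XY$ model whose coupling is $8/9$ of that of one channel at $J=0$.

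Several questions remain open. We have not optimized $c_0$, $C_0$ or $C_1$. Our bounds do not decide whether the true $T_c(J)$ has the shallow maximum seen in [5]. On the square lattice, ground state order at all couplings is not established here for $2\le N\le5$. The results also concern the pseudospin model only, and do not by themselves carry over to the fermionic Kondo lattice.

To summarize, the overscreened Kondo necklace in three and more dimensions orders for all Kondo couplings. Its Néel temperature is given by (3) up to an absolute factor, and a sufficiently strong Kondo coupling raises it whenever there are at least three channels.

## REFERENCES

1. S. Doniach, Physica B **91**, 231 (1977).
2. P. Nozières and A. Blandin, J. Physique **41**, 193 (1980).
3. D. L. Cox, Phys. Rev. Lett. **59**, 1240 (1987).
4. S. Hoshino, J. Otsuki and Y. Kuramoto, Phys. Rev. Lett. **107**, 247202 (2011).
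5. P. Fazekas and H.-Y. Kee, *Multi-channel Kondo necklace*, arXiv:cond-mat/9302038.
6. G.-M. Zhang, Q. Gu and L. Yu, Phys. Rev. B **62**, 69 (2000); D. Reyes and M. A. Continentino, arXiv:0706.1384.
7. H. Yamaguchi, S. C. Furuya, Y. Tominaga, T. Kida, K. Araki and M. Hagiwara, arXiv:2601.16388.
8. J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976).
9. F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).
10. T. Kennedy, E. H. Lieb and B. S. Shastry, Phys. Rev. Lett. **61**, 2582 (1988); J. Stat. Phys. **53**, 1019 (1988).
11. K. Kubo and T. Kishi, Phys. Rev. Lett. **61**, 2585 (1988).
12. B. Tóth, Lett. Math. Phys. **28**, 75 (1993); M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).
13. D. Ueltschi, J. Math. Phys. **54**, 083301 (2013).
14. C. Goldschmidt, D. Ueltschi and P. Windridge, arXiv:1104.0983, Theorem 6.1.
15. J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).
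16. J. E. Björnberg and D. Ueltschi, arXiv:2204.12896, Section 3.
17. P. W. Anderson, Phys. Rev. **86**, 694 (1952).
18. S. R. Finch, *Mathematical Constants* (Cambridge University Press, 2003), Section 5.9.
19. B. Lees and L. Taggi, J. Stat. Phys. **183**, 38 (2021).
20. C. Benassi, B. Lees and D. Ueltschi, arXiv:1611.06019.
21. M. E. Fisher, Phys. Rev. **162**, 480 (1967).
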